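\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\head}[1]{\par\medskip\noindent\emph{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The optimal dimension for arithmetic universality]{The Optimal Dimension for Arithmetic Universality\\ in Disjunctions of Three Staircase Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
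\subjclass[2020]{52B20, 90C10, 20K01}
\keywords{Staircase simplex, Cayley polytope, Hilbert basis, finite abelian group, Mahler measure}

\begin{abstract}
Qu and Lee realized every nontrivial finite abelian group $G$ as the residue group of a simplex facet of the disjunctive hull of three staircase simplices in $\R^d$, with $d\le2^{59}\log_2|G|$. Their facet has a $0/1$ exposing form, and its nonzero box points are Hilbert basis elements of the whole cone, of degree linear in $d$. We show that the least dimension for these properties is $(\gamma+o(1))\log_2|G|$ whenever $G$ has $o(\log|G|)$ generators, for a single constant $\gamma$ with $1.960<\gamma<2.146$. The condition on the generators cannot be dropped. For arbitrary $G$, dimension $207\log_2|G|$ suffices, and $53\log_2|G|$ suffices when $G$ is large. We also show that the theorem does not extend from the facet to the entire Hilbert basis: for groups of bounded exponent, every such realization in logarithmic dimension has $|G|^{\Omega(1)}$ further Hilbert basis elements off the facet.
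\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

\head{Disjunctions and residue groups.}
A linear order of $d$ coordinates, called a \emph{growth order}, defines a \emph{staircase simplex}: the convex hull of the indicator vectors of its $d+1$ prefixes. Take three such simplices and name them by the \emph{colors} $A,B,C$. Lift each vertex $v$ of color $X$ to $(v,\mathbf e_X)\in\Z^d\times\Z^3$. The set $V$ of lifted vertices generates the cone $K$ over the \emph{disjunctive hull}, or Cayley polytope, of the three simplices. A point $(x,\lambda)$ has \emph{degree} $\lambda_A+\lambda_B+\lambda_C$. The \emph{Hilbert basis} $\Hilb(K)$ consists of the nonzero lattice points of $K$ that are not sums of two such points. Its elements outside $V$ are the \emph{indecomposable holes}; they are the obstructions to the integer decomposition property.

The lifted vertices on a face $F$ of $K$ are its \emph{rays}, and $F$ is a \emph{simplex face} if they are linearly independent. Its \emph{residue group} $G_F$ is then the lattice $\Lambda_F:=\Z^{d+3}\cap\operatorname{span}F$ modulo the sublattice generated by the rays. The representative of $g\in G_F$ with all ray coefficients in $[0,1)$ is the \emph{box point} $H_g$.

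\head{Arithmetic universality.}
The main theorem of Qu and Lee \cite[Theorem~5.7]{QL} provides, for every nontrivial finite abelian group $G$, three staircase simplices and a simplex facet $F$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G_F\cong G$;
\item $H_g\in\Hilb(K)$ for all $g\ne0$;
\item $ad\le\deg H_g\le d$ for all $g\ne0$, with an absolute constant $a>0$;
\item $F$ is exposed by a linear form whose values on $V$ are $0$ and $1$.
\end{enumerate}
Its remaining assertions follow from these (Section~\ref{sec-prelim}). The construction has $d\le2^{59}\log_2|G|$ and $a=2^{-76}$ \cite[Remark~5.8]{QL}. The accompanying lower bounds are $d\ge1+3\log_3|G|\approx1.893\log_2|G|$ and $d\ge3\mu(G)+1$, where $\mu(G)$ is the least number of generators. We ask for the true dimension, and whether the $H_g$ can be made the only indecomposable holes of $K$. Write $d(G)$ for the least dimension in which (i)--(iv) hold with $a=2^{-28}$.

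\head{An example.}
For $3\mid n$, consider the equations $f(i,j)+f(i+1,j)+f(i,j+1)=0$ on $(\Z/n\Z)^2$, and color the unknown $f(i,j)$ by $i-j$ modulo $3$. Every equation contains one unknown of each color. Proposition~\ref{prop-hex} turns this system into a simplex facet satisfying (iv) in dimension $d=n^2-2$. Its residue group has order $3$ for $n=3$, order $4116$ for $n=6$, and order $(1.3813\ldots+o(1))^d$ as $n\to\infty$. We have little control over which groups arise here. Our main result says that this does not matter: the growth rate of any family with few generators can be transferred to \emph{all} groups with few generators, and (ii) and (iii) come at no further cost to first order.

\head{Main results.}

\smallskip\noindent\emph{(A) The optimal dimension} (Theorem~\ref{thm-main}). There is a constant $\gamma$, with $1.960<\gamma<2.146$, such that for every $\eps>0$ and every nontrivial $G$,
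\[
 \bigl|\,d(G)-\gamma\log_2|G|\,\bigr|\le\eps\log_2|G|+C_\eps\,\mu(G).
\]
Thus $d(G)=(\gamma+o(1))\log_2|G|$ when $\mu(G)=o(\log|G|)$. The lower bound uses only (i) and (iv). Some condition on $\mu(G)$ is necessary, because $d((\Z/2\Z)^r)\ge3r+1$.

\smallskip\noindent\emph{(B) Small constants for all groups} (Theorem~\ref{thm-explicit}). Every nontrivial $G$ is realized with $a=1/27$ and $d\le207\log_2|G|$, and every sufficiently large $G$ with $a=1/27$ and $d\le53\log_2|G|$.

\smallskip\noindent\emph{(C) Holes off the facet are unavoidable} (Theorem~\ref{thm-off} and Corollary~\ref{cor-off}). Let $G$ be large and of bounded exponent. If (i), (ii) and (iv) hold with $d=O(\log|G|)$, then $K$ has $|G|^{\Omega(1)}$ indecomposable holes outside $F$. Having none requires $d\ge(\log|G|)^{3/2-o(1)}$.

\smallskip
We characterize $\gamma$ as an infimum, but we do not evaluate it. When $\mu(G)$ is comparable to $\log|G|$, our bounds leave a constant factor open. We also do not decide whether the holes off $F$ can be avoided for cyclic groups, or in larger dimension.

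\head{Technique.}
Simplex facets satisfying (iv) are described by \emph{nets}: cubic bipartite graphs with three edge colors and some extra equations. The description goes in both directions, so any good facet can be reused inside a larger one. For (A), we convert a nearly optimal net into a device that multiplies by a large rational number, and we expand the orders of the cyclic factors of $G$ in that rational base. For (B), we pass the coordinates of $G$ through two random accumulators. For (C), we push part of a box point off the facet and count the ways in which the result could decompose.

\head{Related work.}
Three ideas come from \cite{QL}: building growth orders from zero-sum blocks, encoding equations on a three-colored bipartite graph, and proving indecomposability by forcing a carry. In (A) we also use the addition circuit of \cite{QL}, which is modeled on Spielman's codes \cite{Sp}. For cyclic groups, \cite[Theorem~4.1]{QL} reaches dimension $(5+o(1))\log_2|G|$, and $4\log_2|G|+2$ for powers of two, with a simplex face and without asserting (iii) or (iv). Our volume bound refines the Laplace expansion of \cite[Lemma~4.6]{Stair}; that paper also constructs facet normals growing like $(1.3247\ldots)^d$.

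Groups presented by three-colored equations $x+y+z=0$ also occur for latin bitrades \cite{CW}. For spherical bitrades, McCourt \cite{McC} confines the extremal growth rate to the interval $(1.384,1.431)$. The rate in our example is a Mahler measure computed by Smyth \cite{Sm}, and the link with periodic solutions is familiar from algebraic dynamics \cite{LSW}. Our use of a large base and of grouped digits follows Brauer \cite{Br} and Yao \cite{Yao}, and Lemma~\ref{lem-primitive} treats large primes as in Ekedahl's sieve \cite{Ek}. The construction for (B) adapts repeat--accumulate--accumulate codes \cite{BMS,KZKC}. In place of minimum distance over $\F_2$, we need the intersection property \cite{BSS} over an arbitrary finite abelian group.

\head{Organization.}
Section~\ref{sec-prelim} collects standard facts and the circuit we quote. Section~\ref{sec-nets} develops nets and bounds their groups. Sections~\ref{sec-explicit}, \ref{sec-optimal} and~\ref{sec-off} prove (B), (A) and (C), respectively.

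\section{Preliminaries}\label{sec-prelim}
This section records what we need about box points, addition circuits and ranks. Put $\T:=\R/\Z$, and let $\{u\}\in[0,1)$ be the representative of $u\in\T$.

The empty prefixes and the differences of consecutive prefixes show that $V$ generates $\Z^{d+3}$. A form as in (iv) is therefore integral and primitive. For a simplex face $F$, ray coefficients identify $G_F$ with the group of relations among the rays with coefficients in $\T$, and $|G_F|$ is the normalized volume. Every lattice point of $F$ is a box point plus a sum of rays, and the summands of a point of $F$ again lie in $F$. Hence $kH_g$ is a sum of lifted vertices exactly when the order of $g$ divides $k$. Moreover, a nonzero box point lies in $\Hilb(K)$ unless it is a sum of two nonzero box points. Under (ii), the Hilbert basis of $F$ consists of its rays and its nonzero box points.

Call two rays \emph{opposite} if their coefficients add up to $0$ in $\T$ for every $g\in G_F$. They \emph{detect} $g$ if these coefficients are nonzero; the two box coefficients of $H_g$ then add up to $1$.

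\begin{lemma}[Forced carries; cf.\ {\cite[Proposition~5.6]{QL}}]\label{lem-carry}
If any two nonzero elements of $G_F$, equal or not, are detected by a common pair of opposite rays, then \textup{(ii)} holds.
\end{lemma}
\begin{proof}
On such a pair the coefficients of $H_g+H_{g'}$ add up to $2$, so this sum is not a box point.
\end{proof}

\begin{lemma}[An addition circuit {\cite[Lemma~5.2 and Proposition~5.4]{QL}}]\label{lem-circuit}
For every $r\ge1$ there is a circuit of $O(r)$ additions, with $r$ inputs and a zero node, and a nonempty list of $L=O(r)$ of its nodes, such that over every abelian group:
\begin{enumerate}
\item every nonzero input vector makes at least $2^{-22}L$ entries of the list nonzero;
\item for any two nonzero input vectors, some node is nonzero on both.
\end{enumerate}
\end{lemma}

Let $r_p(G):=\dim_{\F_p}G/pG$, so that $\mu(G)=\max_pr_p(G)$, and put $\rho(G):=\sum_pr_p(G)$. Every generating set of $G$ contains one of size at most $\rho(G)$: choose a basis of $G/pG$ for each $p$. Separating the primes above and below $2^{1/\eps}$ gives
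\begin{equation}\label{eq-rho}
 \rho(G)\le\eps\log_2|G|+2^{1/\eps}\mu(G)\qquad(\eps>0).
\end{equation}

\section{From facets to nets and back}\label{sec-nets}
This section sets up the model used in (A) and (B). Subsection~\ref{sec-model} relates it to facets, Subsection~\ref{sec-steps} shows how to compute in it, and Subsection~\ref{sec-volume} proves the two estimates that locate $\gamma$.

\subsection{Nets}\label{sec-model}
A \emph{net} $\cN$ of \emph{order} $m$ consists of
\begin{itemize}
\item a connected cubic bipartite multigraph with $m$ positive and $m$ negative vertices, whose edges are properly colored by $A,B,C$;
\item a list of \emph{ties}, each consisting of one edge of each color;
\item a distinguished positive vertex, the \emph{root}.
\end{itemize}
A \emph{labeling} over an abelian group $R$ is a map $f$ from the edges to $R$ that sums to zero at every vertex and on every tie. We write $f_X(v)$ for the label of color $X$ at the vertex $v$. A labeling is \emph{constant} if it depends only on the color, and \emph{reduced} if it vanishes at the root. Every labeling is uniquely a constant one plus a reduced one. The \emph{excess} of $\cN$ is $m-1$ minus the number of ties. We call $\cN$ \emph{rigid} if its excess is zero and it has no nonzero reduced labeling over $\R$. Its \emph{group} $G(\cN)$ is then the group of reduced labelings over $\T$.

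Every edge lies on a two-colored cycle. So the graph has no bridge and, being cubic, no cut vertex. Choose a spanning tree with the root as a leaf. Arbitrary labels on the $m+1$ other edges extend uniquely, by integer combinations, to a solution of the vertex equations. This solution is reduced exactly when the two non-tree labels at the root vanish. The reduced labelings are therefore the kernel of an integer matrix $M$ with one row per tie and $m-1$ columns, each corresponding to an edge. We call $M$ the \emph{matrix} of $\cN$. For a rigid net it is nonsingular, and $G(\cN)\cong\operatorname{coker}M$.

\begin{proposition}[Nets and facets]\label{prop-nets}\leavevmode
\begin{enumerate}
\item Let $\cN$ be a rigid net of order $m$, and choose for each color a cyclic order of the positive vertices. There are three staircase simplices in dimension $d=3m-2$ with a simplex facet $F$ that satisfies \textup{(iv)} and has $G_F=G(\cN)$. It has one ray for each color $X$ and each pair $(v,v')$ consecutive in the order for $X$. The box point of $f$ has coefficient $\{f_X(v)-f_X(v')\}$ on that ray, and its degree is less than $d$.
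\item If a simplex facet $F$ in dimension $d$ satisfies \textup{(iv)}, then $G_F\cong G(\cN)$ for a rigid net of order $m$ with $3m-2\le d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call the coordinates \emph{points}, and close the three growth orders into cycles through one more point $0$. The lifted vertices of a color correspond to the $d+1$ gaps of its cycle. Choose a nonempty set of gaps in each cycle; this cuts the cycles into \emph{blocks}. Give the chosen gaps coefficients in $R$ with total zero in each color. Let $f$ be zero on the blocks containing $0$, and on any other block let it be the total coefficient of the chosen prefixes of that color containing the block. The coefficient of a gap is the value of $f$ before it minus the value after it. Coordinate $x_j$ of the linear combination is the sum of $f$ over the three blocks containing $j$. Hence:
\begin{itemize}
\item[$(*)$] the relations over $R$ among the chosen lifted vertices correspond to the functions on blocks that sum to zero at every point and vanish on the blocks containing $0$.
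\end{itemize}

(1) Use the $3m-1$ vertices and ties as points, with the root as $0$. The block of an edge lists its negative end, the ties containing it, and its positive end. For each color, concatenate the blocks in the chosen cyclic order of their positive ends. Let $\ell$ be the sum of the coordinates of the negative vertices minus the sum of those of the positive vertices other than the root. Each growth order starts at the beginning of a block, so $\ell$ is $0$ at the gaps between blocks and $1$ at all other gaps. By $(*)$ and rigidity, the $3m=d+2$ lifted vertices with $\ell=0$ are independent, so they span a simplex facet. Its group and coefficients are given by $(*)$ over $\T$. Each $\lambda_X$ of a box point is an integer below $m$, so the degree is at most $3m-3$.

(2) Choose the gaps that are rays of $F$. Passing a point $j$ changes the exposing form by the same amount $\alpha_j\in\{0,\pm1\}$ in all three cycles. Not all $\alpha_j$ vanish, because the number $d+2$ of rays is not a multiple of $d+1$. So every cycle contains rays. Each block is either a single point with $\alpha_j=0$, or it leads from a point with $\alpha_j=1$ through points with $\alpha_j=0$ to a point with $\alpha_j=-1$. Blocks of the second kind are the edges of a properly colored cubic bipartite graph on the points with $\alpha_j\ne0$; let $2m$ be their number.

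By $(*)$, the $d+1$ point equations in the $d+2$ block values have only the two-dimensional space of constant real solutions, and their solutions over $\T$ modulo constants form $G_F$. The equations thus have exactly one linear dependence. Each component of the graph supplies one, so the graph is connected. No point is a block by itself in two colors, since the values $1,-1$ on these two blocks would give a nonconstant solution. If a point is a block by itself in one color, its equation merely determines the value on that block, and we delete both. The remaining points with $\alpha_j=0$ are ties. Blocks still outnumber points by one, so there are $m-1$ ties, and $3m-1\le d+1$.
\end{proof}

\subsection{Computing with nets}\label{sec-steps}
We build nets in steps, starting from the net of order one, which is a triple edge. Labels now refer to reduced labelings. The \emph{cost} of a step is the increase in the order.

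\begin{lemma}[Elementary steps]\label{lem-steps}
The following steps are available, and they do not alter the labels at existing vertices.
\begin{enumerate}
\item \emph{Variable.} Create a positive vertex with labels $t,-t,0$, in any order of the colors, where $t$ is a new free variable. This costs $1$ and raises the excess by one.
\item \emph{Equation.} Require a label to vanish. This costs $0$ and lowers the excess by one.
\item \emph{Gate.} Given labels $x,y$ of different colors, create a positive vertex with label $x+y$ in a chosen one of these colors, $0$ in the other, and $-x-y$ in the third color. This costs $1$ and preserves the excess.
\item \emph{Adjoining.} Given a label $s$ of color $A$, another net $\cN'$ and a positive vertex $v$ of $\cN'$, add a copy of $\cN'$. Its labeling takes the values $s,-s,0$ at $v$ and is otherwise arbitrary. The orders add, and so do the excesses.
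\end{enumerate}
There is an absolute constant $c_0$ such that computing $\pm x\pm y$ in a prescribed color, or adding a label to the left side of the equation of a tie, costs at most $c_0$ and preserves the excess.
\end{lemma}
\begin{proof}
To \emph{splice} two disjoint nets along edges $pn$ and $p'n'$ of the same color, replace these edges by $pn'$ and $p'n$. A tie that used an old edge uses either new one, and we keep the first root. The result is connected because neither edge was a bridge. Adding the vertex equations of one side, with signs, shows that the two new edges have equal labels. So the labelings of the result are the pairs of labelings that agree on the two old edges.

For (1), splice a triple edge onto a root edge. For (2), tie the edge to the root edges of the other two colors. For (3), create a variable $t$ with $-t$ in the third color, and tie that edge to $x$ and $y$. For (4), splice the $A$-edge at $v$ onto an edge labeled $s$, and require the $C$-label at $v$ to vanish. Gates with $y=0$ copy and negate labels into any color in at most two steps. To add a term to a tie, delete the tie, compute the new left side by gates, and require it to vanish.
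\end{proof}

\subsection{Volume bounds}\label{sec-volume}

\begin{proposition}[An upper bound]\label{prop-upper}
A rigid net of order $m$ has $|G(\cN)|\le(26/9)^m$.
\end{proposition}
\begin{proof}
Take the equations of all ties and vertices, and delete the row of the root and the columns of two root edges. The root equation is an integer combination of the other vertex equations, so this square matrix has determinant $\pm|G(\cN)|$. Call a tie \emph{degenerate} if two of its edges have the same positive end. Subtracting the equation of that vertex leaves at most two nonzero entries, each $\pm1$. Let there be $m_2$ degenerate ties and $m_3$ others.

Expand along the rows of the ties. The vertex rows are totally unimodular, so each choice of nonzero entries in distinct columns contributes $0$ or $\pm1$. In a nonzero term, at most two chosen edges meet any positive vertex: otherwise its row would vanish in the complementary minor, and the root has only one column.

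Let each nondegenerate tie choose one of its three edges independently and uniformly, and put a ball on the positive end of that edge. A vertex $v$ met by $s_v$ such ties receives $\Bin(s_v,\frac13)$ balls. Put $\pi_s:=\Pr(\Bin(s,\frac13)\le2)$. The probabilities of $0,1,2$ are in the ratio $4:2s:\binom s2$. So for $s\ge2$ we have $\pi_{s+1}=\pi_s-\frac13\Pr(\Bin(s,\frac13)=2)\le\frac{26}{27}\pi_s$, and hence $\pi_s\le(26/27)^{s-2}$ for all $s\ge0$. Occupancy numbers of independently thrown balls are negatively associated \cite{DR}; in particular, the probability that all are at most two is at most $\prod_v\pi_{s_v}$. Since $\sum_vs_v=3m_3$ and $3(26/27)^3>2$,
\[
 |G(\cN)|\le2^{m_2}3^{m_3}(26/27)^{3m_3-2m}\le\bigl(3(26/27)^3\bigr)^m(27/26)^{2m}=(26/9)^m.\qedhere
\]
\end{proof}

Let $\mathfrak m$ be the mean of $\ln|1+x+y|$ over $|x|=|y|=1$. By \cite{Sm},
\[
 \mathfrak m=\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})=0.3230659\ldots.
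\]

\begin{proposition}[Toroidal nets]\label{prop-hex}
For every positive multiple $n$ of $3$ there is a rigid net of order $n^2/3$ whose group $G_n$ satisfies $\mu(G_n)\le n$ and $\ln|G_n|=(\mathfrak m+o(1))n^2$.
\end{proposition}
\begin{proof}
Put $m=n^2/3$. The edges are the elements $(i,j)$ of $(\Z/n\Z)^2$, colored by $i-j$ modulo $3$. The triple $\{(i,j),(i+1,j),(i,j+1)\}$ is a positive vertex, a negative vertex or a tie according as $i-j\equiv0,1,2$. Every edge lies in one triple of each type, so the three types of equations have the same sum. We may thus drop one tie without changing the labelings.

The matrix $W$ of all $n^2$ equations is normal, with eigenvalues $1+x+y$ for $x^n=y^n=1$. Exactly two vanish, namely those for which $x,y$ are the two primitive cube roots of unity. So all real labelings are constant. After dropping a tie, one dependence among the equations remains, so the graph is connected and the net is rigid. A labeling is determined by its $n$ values with $j=0$. Hence $G_n$ embeds in $\T^n$, and $\mu(G_n)\le n$.

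The group $G_n$ is isomorphic to the torsion of $\operatorname{coker}W$. The integer kernels of $W$ and $W^T$ both consist of the vectors that are constant on three classes of size $m$ and have sum zero, so both have covolume $m\sqrt3$. The projection of $\Z^{n^2}$ to $(\ker W)^\perp$ has covolume $1/(m\sqrt3)$, and $W$ maps it onto a lattice of covolume $|G_n|m\sqrt3$. Therefore
\[
 |G_n|=\frac1{3m^2}\prod|1+x+y|,
\]
where the product runs over the nonzero eigenvalues. Near either zero, $|1+x+y|$ is comparable to the distance from that zero. Both zeros are grid points and are omitted. So the Riemann sums for $\ln|1+x+y|$ tend to $\mathfrak m$ by dominated convergence.
\end{proof}

\section{Small constants for all groups}\label{sec-explicit}
This section proves result (B). Write $G=\bigoplus_i\Z/q_i\Z$ with $q_i\ge2$, let $\theta_i\colon G\to\T$ be the coordinate characters, and put $n:=\log_2|G|$. Fix $\kappa=12$, or $\kappa=2$ if $n$ is sufficiently large.

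\subsection{Two accumulators}
Put $k_i:=\lceil4\log_2q_i\rceil$ and $N:=\sum_ik_i\le5n$. Choose $N$ independent uniform points of $[0,1]$, of which $k_i$ carry the mark $\theta_i$. For $0\le j\le N$, let $S_j$ be the sum of the marks of the $j$ leftmost points. Let $\nu$ be the distribution of $S_j$ when $j$ is the number of points to the left of one more uniform point. For $g\in G$ put $\eta_g:=\nu\{S:S(g)\ne0\}$.

\begin{lemma}[The first accumulator]\label{lem-first}
The sum $Z:=\sum_{g\ne0}e^{-\kappa n\eta_g}$ has expectation less than $2/5$.
\end{lemma}
\begin{proof}
Fix $g\ne0$, and let $k=k(g)$ count the points whose marks are nonzero at $g$. These points cut $[0,1]$ into $k+1$ intervals. The partial sum at $g$ changes at each of them, so it is nonzero on at least $\lceil k/2\rceil$ intervals. Which intervals these are depends only on the order of the points, and the lengths are exchangeable and independent of that order. So $\eta_g$ stochastically dominates the $\lceil k/2\rceil$th smallest of $k$ uniform points. For $0\le x\le\frac12$, Chernoff's bound gives
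\[
 \Pr(\eta_g\le x)\le\Pr\bigl(\Bin(k,x)\ge k/2\bigr)\le y^{k/4},\qquad y:=16x^2(1-x)^2\le1 .
\]
For real $b\ge1$ we have $1+(2^b-1)y^b\le(1+y)^b$, because $(u+1)^b-u^b$ is nondecreasing in $u$. Hence
\[
 \E\,\#\{g\ne0:\eta_g\le x\}\le\prod_i\bigl(1+(q_i-1)y^{k_i/4}\bigr)-1\le(1+y)^n-1\le16nx^2(1+y)^n .
\]
Next, $8x(1-x)^2<1+x$: the left side is below $1$ for $x\le0.19$ and never exceeds $32/27<1.19$. Thus $1+y<1+2x+2x^2<e^{2x}$ for $0<x\le\frac12$. As $\ln(1+y)/x\to0$ for $x\to0$, there is a constant $\kappa_0<2$ with $1+y\le e^{\kappa_0x}$ on $[0,\frac12]$. Using the trivial count $2^n$ for $x>\frac12$, we obtain
\[
 \E Z=\int_0^\infty\kappa ne^{-\kappa nx}\,\E\,\#\{g\ne0:\eta_g\le x\}\,dx\le\frac{32\kappa}{(\kappa-\kappa_0)^3n}+\bigl(2e^{-\kappa/2}\bigr)^n .
\]
For $\kappa=12$ this is below $0.39$ for all $n\ge1$. For $\kappa=2$ it tends to zero.
\end{proof}

\begin{lemma}[The second accumulator]\label{lem-second}
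Put $T:=\lceil5\kappa n\rceil$. The points and characters $\xi_1,\ldots,\xi_T\in\{S_0,\ldots,S_N\}$ can be chosen so that, with $\chi_0:=0$ and $\chi_t:=\xi_t-\chi_{t-1}$,
\begin{enumerate}
\item every $g\ne0$ has $\chi_t(g)\ne0$ for more than $T/5$ indices $t$;
\item for any $g,g'\ne0$, some $S_j$ or some $\chi_t$ is nonzero at both.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix points with $Z<2/5$, and draw the $\xi_t$ independently from $\nu$. Let $N_g(t)$ count the indices $s<t$ with $\chi_s(g)\ne0$.

For $g\ne0$, put $\psi_t=1$ if $\chi_t(g)=0$ and $\psi_t=\frac12$ otherwise. Given the past, the expectation of $\psi_{t+1}/\psi_t$ is $1-\eta_g/2$ in the first case and at most $1+\eta_g$ in the second. So
\[
 \psi_t\exp\bigl(\tfrac12\eta_g(t-N_g(t))-\eta_gN_g(t)\bigr)
\]
is a supermartingale starting at $1$. If $N_g(T)\le T/5$, its final value is at least $\frac12e^{\eta_gT/5}$. This event therefore has probability at most $2e^{-\kappa n\eta_g}$.

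Now let $g,g'\ne0$, and suppose that no $S_j$ is nonzero at both. Let $I_t$ indicate that none of $\chi_0,\ldots,\chi_t$ is nonzero at both. If $I_t=1$ and $\chi_t(g)\ne0$, then a step with $\xi_{t+1}(g')\ne0$ has $\xi_{t+1}(g)=0$ and forces $I_{t+1}=0$. The same holds with $g,g'$ interchanged. Since $(1-\eta)e^\eta\le1$, the process
\[
 I_t\exp\bigl(\eta_{g'}N_g(t)+\eta_gN_{g'}(t)\bigr)
\]
is a supermartingale. So the probability that $I_T=1$ while both counts exceed $T/5$ is at most $e^{-\kappa n(\eta_g+\eta_{g'})}$. All these events together have probability at most $2Z+Z^2<1$.
\end{proof}

\subsection{Realization}

\begin{theorem}[Universality with small constants]\label{thm-explicit}
Every nontrivial finite abelian group $G$ is realized by a simplex facet satisfying \textup{(i)--(iv)} with $a=1/27$ in dimension $d\le207\log_2|G|$. If $|G|$ is sufficiently large, this is possible with $d\le53\log_2|G|$.
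\end{theorem}
\begin{proof}
\emph{The group.} For each $i$, create a variable $\theta_i$ of color $A$ and copy it to color $B$. Process the $\lfloor\log_2q_i\rfloor$ binary digits of $q_i$ after the leading one as follows: copy the current multiple of $\theta_i$ to color $B$, add the two copies, and add $\theta_i$ if the digit is $1$, keeping the results in color $A$. Then impose $q_i\theta_i=0$. The first copy is already present, and the last gate and the equation can be replaced by a single tie. So the cost is at most $3\lfloor\log_2q_i\rfloor$. The net is now rigid with group $G$, and further gates do not change this.

\emph{The accumulators.} With $N$ gates, create positive vertices $v_1,\ldots,v_N$ with $A$-labels $S_1,\ldots,S_N$. Put $U_{-1}=U_0:=0$ and $U_t:=U_{t-2}+\xi_t$, so that $U_t-U_{t-1}=\chi_t$. One gate applied to $\xi_t$ in color $A$ and $U_{t-2}$ in color $C$ creates a positive vertex $u_t$ with labels $(0,-U_t,U_t)$. Let $u_0$ be the root.

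\emph{The orders.} In colors $B$ and $C$, list $u_0,\ldots,u_T$ consecutively. In color $A$, list $u_0,v_1,u_1,\ldots,v_N,u_N$ consecutively; note that $N\le T$. By Proposition~\ref{prop-nets}, every $\chi_t$ and every $S_j$ with $t,j\ge1$ is the coefficient on one ray of a pair of opposite rays, and these pairs are disjoint. Lemmas~\ref{lem-carry} and~\ref{lem-second} give (ii) and $\deg H_g>T/5\ge\kappa n$ for $g\ne0$.

\emph{The dimension.} We have $3\lfloor\log_2q\rfloor+\lceil4\log_2q\rceil\le7.5\log_2q$ for all $q\ge2$. So the order is at most $1+7.5n+T$, and $d\le(22.5+15\kappa)n+4$. This is at most $207n$ for $\kappa=12$, and at most $53n$ for $\kappa=2$ and $n\ge8$. In both cases $\kappa n\ge d/27$.
\end{proof}

\section{The optimal dimension}\label{sec-optimal}
This section proves result (A). With $c_0$ from Lemma~\ref{lem-steps}, define
\begin{equation}\label{eq-gamma}
 \gamma:=\inf_{\cN}\frac{3\bigl(m+c_0\,\rho(G(\cN))\bigr)}{\log_2|G(\cN)|},
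\end{equation}
where $\cN$ runs over the rigid nets with nontrivial group and $m$ is the order of $\cN$. Theorem~\ref{thm-main} will show that $\gamma=\lim_{q\to\infty}d(\Z/q\Z)/\log_2q$, so the choice of $c_0$ is immaterial.

\subsection{Overview}
The lower bound on $d(G)$ follows quickly from Proposition~\ref{prop-nets}(2). The upper bound starts from a net that nearly attains \eqref{eq-gamma}, whose group is unrelated to $G$. We chain many copies of it so that the number of generators stays bounded. Opening a few equations and closing all but one again gives a net with a single free parameter and two coprime multiples of it. Chains of these nets produce every cyclic group. Finally, we add different constant labelings to different copies. This costs almost nothing and gives every nonzero box point linear degree.

\subsection{Multipliers}

\begin{lemma}[Bounding the rank]\label{lem-rank}
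Let $\cN$ be a rigid net of order $m$ with $D:=|G(\cN)|>1$ and $\rho:=\rho(G(\cN))$. There is $k$ such that, for every $N\ge1$, some rigid net of order between $Nm$ and $N(m+c_0\rho)$ has a group $G'$ with $|G'|=D^N$ and $\rho(G')\le k$.
\end{lemma}
\begin{proof}
Let $M$ be the matrix of $\cN$, of size $n=m-1$. For a prime $p\mid D$, its corank modulo $p$ is $r_p:=r_p(G(\cN))$. Choose a minor of size $n-r_p$ that is nonzero modulo $p$, and let $E_p$ be a $0/1$ matrix with $r_p$ ones that matches the remaining rows to the remaining columns. Up to sign, this minor is the coefficient of the monomial $z_p^{r_p}$ in $\det(M+\sum_pz_pE_p)$. That polynomial has degree at most $n$ in each variable, so substituting $z,z^{n+1},z^{(n+1)^2},\ldots$ for the variables keeps its monomials distinct. We obtain a matrix $M(z)$ with $M(0)=M$ whose determinant $P(z)$ is nonzero modulo every $p\mid D$.

Let $M_N$ be the matrix of $M(z)$ acting on $(\Z[z]/z^N)^n$. It is block triangular with $N$ diagonal blocks $M$, and it has at most $N\rho$ further nonzero entries, all equal to $1$. Take $N$ copies of $\cN$, adjoined at their roots with $s=0$, and add these terms to the ties by Lemma~\ref{lem-steps}. The resulting net is rigid with group $\operatorname{coker}M_N$, of order $D^N$. For $p\mid D$, the cokernel of $M_N$ modulo $p$ is a quotient of $\F_p[z]^n/M(z)\F_p[z]^n$, which has dimension at most $\deg P$. So $k=\rho\deg P$ works.
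\end{proof}

\begin{lemma}[Short primitive combinations]\label{lem-primitive}
Let $\sigma_1,\ldots,\sigma_L$ generate $\Z^h$, $h\ge2$, and suppose that $\Delta:=|\det(\sigma_1,\ldots,\sigma_h)|$ is largest among the absolute determinants of $h$ of these vectors. There is a primitive vector $w=\sum_it_i\sigma_i$, with positive integers $t_i=O(\log(L\Delta))$, such that $|\det(w,\sigma_2,\ldots,\sigma_h)|\ge\Delta$.
\end{lemma}
\begin{proof}
Choose the $t_i$ independently and uniformly from $\{1,\ldots,J\}$. Given $t_2,\ldots,t_L$, the determinant inequality fails for at most two values of $t_1$. The integer $\omega:=\det(\sigma_1,w,\sigma_3,\ldots,\sigma_h)$ does not depend on $t_1$, satisfies $|\omega|\le LJ\Delta$, and vanishes with probability at most $1/J$. We now consider the primes $p$ that might divide $w$.

If $p\le J$, two of the $\sigma_i$ are independent modulo $p$, so $\Pr(p\mid w)\le(1/p+1/J)^2$. These bounds add up to less than $\frac23+O(\log J/J)$. If $p>J$ and $p\mid\Delta$, some $\sigma_i$ is nonzero modulo $p$, so $\Pr(p\mid w)\le1/J$; there are at most $\log_2\Delta$ such primes. If $p>J$ and $p\nmid\Delta$, then $\sigma_1$ is nonzero modulo $p$, and $p\mid w$ implies $p\mid\omega$. Given $t_2,\ldots,t_L$ with $\omega\ne0$, at most $\log_2(LJ\Delta)$ such primes divide $\omega$, and each excludes at most one value of $t_1$.

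The total failure probability is at most $\frac23+O(\log(LJ\Delta)/J)$. This is below one when $J$ is a sufficiently large absolute multiple of $\log(L\Delta)$.
\end{proof}

A \emph{multiplier} is a net of excess one with the following properties. Its reduced labelings over $R=\R$ and $R=\T$ are parametrized bijectively by $t\in R$, each label being a fixed integer multiple of $t$. Two of its labels are $\alpha t$ and $\beta t$, for coprime integers $0<\alpha<\beta$.

\begin{proposition}[Nearly optimal multipliers]\label{prop-mult}
For every $\eps>0$ there are multipliers of arbitrarily large order $m_1$ with $3m_1\le(\gamma+\eps)\log_2\beta$.
\end{proposition}
\begin{proof}
Take a net whose ratio in \eqref{eq-gamma} is below $\gamma+\eps/2$. Apply Lemma~\ref{lem-rank} with $N$ large, and let $M$ be the matrix of the resulting net. Its cokernel is generated by $h$ unit vectors, $1\le h\le k$. Add new variables $y_1,\ldots,y_h$ to the corresponding ties. The excess is now $h$, and the enlarged matrix is surjective over $\Z$. So the free abelian group on all variables, modulo the rows of that matrix, is a free group $\Xi$ of rank $h$, and the reduced labelings form $\operatorname{Hom}(\Xi,R)$.

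The quotient $\Xi/\langle y_1,\ldots,y_h\rangle$ is $\operatorname{coker}M^T$. It has order $D^N$ and is generated by at most $k$ of the old variables. Hence $\Xi$ is generated by $L\le2k$ labels $\sigma_i$, and their largest determinant $\Delta$ is at least $D^N$.

As long as $h\ge2$, take $w$ from Lemma~\ref{lem-primitive}, compute it by doubling and adding, and impose $w=0$. This costs $O_k(\log\log\Delta)$ and lowers the excess by one. It replaces $\Xi$ by the free group $\Xi/\Z w$ of rank $h-1$, and it does not decrease $\Delta$.

When $h=1$, the $\sigma_i$ are integers with greatest common divisor one, and $\max_i|\sigma_i|=\Delta$. Apply Lemma~\ref{lem-primitive} to the vectors $(\sigma_i,0)$ and $(0,\sigma_i)$, whose largest determinant is $\Delta^2$. It gives two coprime combinations of the $\sigma_i$, one of absolute value at least $\Delta\ge2$. Up to signs and order they are integers $0<\alpha<\beta$, and we compute $\alpha t$ and $\beta t$ in the same way. Every $\Delta$ encountered lies between $D^N$ and $\beta$. Therefore
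\[
 Nm\le m_1\le N(m+c_0\rho)+O_k(\log\log\beta),\qquad\log_2\beta\ge N\log_2D .
\]
Since $k$ does not depend on $N$, the claim follows for large $N$.
\end{proof}

\subsection{The universality theorem}

\begin{theorem}[Arithmetic universality in the optimal dimension]\label{thm-main}
The constant $\gamma$ satisfies
\[
 1.960<\frac3{\log_2(26/9)}\le\gamma\le\frac{\ln2}{\mathfrak m}<2.146 .
\]
For every $\eps>0$ there is $C_\eps$ such that every nontrivial finite abelian group $G$ is realized by a simplex facet satisfying \textup{(i)--(iv)}, with $a=2^{-28}$, in dimension
\[
 d\le(\gamma+\eps)\log_2|G|+C_\eps\,\mu(G).
\]
Conversely, every simplex facet satisfying \textup{(i)} and \textup{(iv)} has $d\ge(\gamma-\eps)\log_2|G|-C_\eps\,\mu(G)$.
\end{theorem}
\begin{proof}
\emph{The constant and the converse.} Proposition~\ref{prop-upper} gives the lower bound on $\gamma$. The nets of Proposition~\ref{prop-hex} have $\rho(G_n)=o(n^2)$ by \eqref{eq-rho}, which gives the upper bound. By Proposition~\ref{prop-nets}(2) and \eqref{eq-gamma}, a facet satisfying (i) and (iv) has $d\ge\gamma\log_2|G|-3c_0\rho(G)-2$. Now \eqref{eq-rho} gives the converse.

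\emph{Parameters.} Let $\eps<\frac14$, and fix a multiplier from Proposition~\ref{prop-mult} whose order $m_1$ is large in terms of $\eps$. Write $\mu:=\mu(G)$ and $G=\bigoplus_{i=1}^\mu\Z/q_i\Z$. Let $\delta>0$ be small in terms of the multiplier. If $\mu>\delta\log_2|G|$, then Theorem~\ref{thm-explicit} gives $d\le207\mu/\delta$, and we are done. So assume $\mu\le\delta\log_2|G|$.

\emph{The cyclic factors.} For $q=q_i$, adjoin $N:=\lceil\log_\beta q\rceil$ copies of the multiplier. In Lemma~\ref{lem-steps}(4), use for each copy a new variable $s$, its \emph{offset}, and a positive vertex $v$, its \emph{anchor}; both are specified below. Copy $j$ carries a reduced labeling with parameter $t_j$ plus a constant labeling. Subtracting the labels at its own root gives $\alpha t_j$ and $\beta t_j$.

Impose $\beta t_j=\alpha t_{j+1}$ for $1\le j<N$. This system has the coprime maximal minors $\pm\alpha^{N-1}$ and $\beta^{N-1}$. So its solutions over $\R$ and $\T$ are parametrized bijectively by $t_j=\alpha^{N-j}\beta^{j-1}\tau$. The labels $w_j:=\alpha^{N-j}\beta^j\tau$, $0\le j\le N$, are now available.

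Solving congruences modulo $\beta,\beta^2,\ldots,\beta^N$ in turn, write
\[
 q=\sum_{j=0}^Nb_j\alpha^{N-j}\beta^j,\qquad0\le b_j<\beta\quad(j<N).
\]
Then $|b_N|\le1+\beta\sum_{l\ge1}(\alpha/\beta)^l\le\beta^2$. To compute $q\tau=\sum_jb_jw_j$, first add up the $w_j$ that share a digit, and then multiply each sum by its digit through repeated addition. This costs $O(N+\beta^2)$, with an absolute constant. Impose $q\tau=0$. Note that $w_0$ and $w_N$ vanish together only if $\tau=0$.

\emph{The circuit.} Feed the $2\mu$ labels $w_0,w_N$ of all factors into the circuit of Lemma~\ref{lem-circuit}, and let $o_1,\ldots,o_L$ be its listed nodes. For each node of the circuit, with value $x$, create two positive vertices with labels $(0,0,0)$ and $(x,-x,0)$. All this costs $O(\mu)$.

\emph{The offsets.} Let $N_*$ be the total number of copies, so that $0\le N_*-\log_\beta|G|\le\mu$. Group the copies into as many \emph{rounds} of $2m_1L$ copies as possible. For each $l\le L$ and each positive vertex $v$ of the multiplier, a round contains two \emph{twin} copies with anchor $v$ and with offsets $o_l$ and $0$. The leftover copies get offset $0$ and any anchor. Impose these values of the offsets by equations. The parameters $\tau$ and the $o_l$ do not depend on the offsets, so each of these equations just determines its offset.

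The net has excess zero and is rigid with group $G$. Its order $m$ satisfies
\begin{equation}\label{eq-order}
 m\le N_*(m_1+c_1)+O_\eps(\mu)
\end{equation}
for an absolute constant $c_1$. We may assume $c_1\le\eps m_1$. Proposition~\ref{prop-nets} then gives a facet satisfying (i) and (iv) in dimension $d\le(1+\eps)(\gamma+\eps)\log_2|G|+O_\eps(\mu)$. After rescaling $\eps$, this is the asserted bound.

\emph{Indecomposability.} Use the same cyclic order of the positive vertices in all three colors. Make the two vertices created for each node consecutive, and likewise any two corresponding vertices of twin copies. Each node then yields two opposite rays with coefficients $\{-x\}$ and $\{x\}$. A nonzero $g$ gives a nonzero input vector to the circuit, so Lemmas~\ref{lem-circuit}(2) and~\ref{lem-carry} prove (ii).

\emph{Degrees.} Two consecutive positive vertices define three rays whose box coefficients have an integer sum. They thus contribute at least $1$ to $\deg H_g$ whenever their labels differ at $g$. Labels that differ at a multiple of $g$ also differ at $g$. So it suffices to count such pairs when $g$ has prime order $p$.

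Let $\phi_ut$ be the reduced $A$-label at the positive vertex $u$ of the multiplier. In twins with anchor $v$, offsets $o_l,0$ and parameters $t,t'$, the $A$-labels at $u$ differ by
\[
 (\phi_u-\phi_v)(t-t')+o_l .
\]
Suppose $o_l(g)\ne0$. Partition the vertices $u$ into classes by $\phi_u$ modulo $p$. The $u$ for which the difference vanishes at $g$ form at most one class, and this class does not contain $v$. If no class has more than $m_1/2$ elements, then for every anchor at least half of the differences are nonzero. Otherwise this holds for every anchor in the largest class. In both cases at least $m_1^2/4$ pairs $(u,v)$ contribute.

By Lemma~\ref{lem-circuit}(1), a round therefore contributes at least $2^{-24}Lm_1^2$ to the degree, which is $2^{-25}$ times its number of positive vertices. The rounds contain $N_*m_1-O_\eps(\mu)$ positive vertices. By \eqref{eq-order} and $\mu\le\delta N_*\log_2\beta$, this is at least $m/2$ when $\delta$ is small. Hence $\deg H_g\ge2^{-26}m\ge2^{-28}d$. The upper bound in (iii) is part of Proposition~\ref{prop-nets}.
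\end{proof}

\begin{corollary}[Many holes and large orders]\label{cor-many}
For all large $d$ and every integer $2\le q\le1.381^d$, some three staircase simplices in dimension at most $d$ have at least $q-1$ indecomposable holes. One of them, $h$, has the property that $kh$ is a sum of lifted vertices exactly when $q\mid k$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm-main} to $\Z/q\Z$, using $\ln1.381<\mathfrak m$, and let $h$ be the box point of a generator.
\end{proof}
For comparison, \cite[Theorem~4.16]{QL} gives $2^{\lfloor(d-2)/4\rfloor}-1$ indecomposable holes.

\section{Holes off the facet}\label{sec-off}
This section proves result (C). The face need not be a facet, and (iii) is not used.

\begin{theorem}[Unavoidable holes]\label{thm-off}
Let $F$ be a simplex face of three staircase simplices in $\R^d$ that satisfies \textup{(ii)} and \textup{(iv)}. Let $G_F$ have exponent $E$, put $\mu:=\mu(G_F)$, and let $M$ be the number of elements of $\Hilb(K)$ outside $F$. If $26E(d+1)\le\mu^2$, then
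\[
 \ln(M+1)\ge\frac{\mu^2(\mu-1)}{52E(d+2)^2}.
\]
\end{theorem}

\head{Idea of the proof.} A box point of large degree has total coefficient at least one on a short run of consecutive vertices. Moving this weight to another simplex gives a lattice point close to $F$. Its decomposition shows that the box point dominates one of few lattice vectors, each with many positive coefficients. If $M$ is small, some nonzero box point dominates none of them.

\begin{proof}
\emph{Supports.} There are at most $d+2$ rays, and the coefficients of a residue sum to zero in $\T$, so $\mu\le d+1$. The hypothesis then gives $\mu\ge52$. Since $G_F$ does not embed in $\T^{\mu-1}$, any $\mu-1$ rays are avoided by the support of some nonzero box point. Box points with disjoint supports add up to a box point, so (ii) forces every nonzero box point to have at least $\mu$ nonzero coefficients. In particular $\deg H_g+\deg H_{-g}\ge\mu$ for $g\ne0$.

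\emph{Leaving the face.} Put $k:=\lceil12(d+1)/\mu\rceil$, so that $k\le13(d+1)/\mu\le\mu/(2E)$. Cut the three chains of lifted vertices into at most $3\lceil\mu/12\rceil\le\mu/2$ \emph{runs}, each of at most $k$ consecutive vertices. Consider a run $a_0,\ldots,a_j$ of color $X$, and put $e_i:=a_i-a_{i-1}$; these are coordinate vectors. In another color there are lifted vertices $b_i$ such that $b_i+e_i$ is also a lifted vertex. Fix $w:=b_1+\cdots+b_j$ for this run.

Let $H$ be a box point of degree at least $\mu/2$. Its coefficients on some run add up to at least one. So $H$ is a point $H'\in K$ plus a convex combination of that run, say $H=H'+a_0+\sum_it_ie_i$ with $0\le t_i\le1$. Then
\[
 h:=H+w-a_0=H'+\sum_{i=1}^j(b_i+t_ie_i)
\]
is a lattice point of $K$. The exposing form is at most $j<k$ at $h$, and it is at least $1$ at every Hilbert basis element outside $F$. Hence $h=y+w'$, where $y$ is a lattice point of $F$ and $w'$ is a sum of fewer than $k$ Hilbert basis elements outside $F$. Associate with $H$ the vector
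\[
 u:=H-y=w'+a_0-w\in\Lambda_F .
\]
It is determined by the run and $w'$. As $M\ge2d+1\ge\mu$, at most $(M+1)^k$ vectors $u$ arise in this way.

\emph{The positive coefficients of $u$.} Each ray coefficient of $u$ is at most the corresponding coefficient of $H$, hence below one. Since $\lambda_X(u)=\lambda_X(w')+1\ge1$, some coefficient is positive, so the residue of $u$ is nonzero. Thus $u$ has at least $\mu$ nonintegral coefficients, each of absolute value at least $1/E$. The sum of all coefficients is $\deg u\ge-k$. So the positive ones add up to at least $(\mu/E-k)/2\ge\mu/(4E)$. In particular, there are at least $\mu/(4E)$ of them.

\emph{A hitting set.} Draw $\mu-1$ rays independently and uniformly. They miss the positive coefficients of a given $u$ with probability at most $\exp\bigl(-\mu(\mu-1)/(4E(d+2))\bigr)$. Suppose that some outcome meets the positive coefficients of every $u$. Choose $g\ne0$ whose box point vanishes on the drawn rays. Replacing $g$ by $-g$ if necessary, we may assume $\deg H_g\ge\mu/2$. The vector $u$ associated with $H_g$ is then positive on a ray where $H_g$ vanishes, a contradiction. By the union bound,
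\[
 k\ln(M+1)\ge\frac{\mu(\mu-1)}{4E(d+2)},
\]
and $k\le13(d+1)/\mu$ completes the proof.
\end{proof}

\begin{corollary}[No universality for the entire Hilbert basis]\label{cor-off}
Fix $E\ge2$ and $b>0$. There is $c>0$ such that the following holds for every sufficiently large abelian group $G$ of exponent at most $E$ and every simplex face $F$ satisfying \textup{(i)}, \textup{(ii)} and \textup{(iv)}.
\begin{enumerate}
\item If $d\le b\log_2|G|$, then at least $|G|^c$ indecomposable holes of $K$ lie outside $F$.
\item If $\Hilb(K)=V\cup\{H_g:g\ne0\}$, then $d\ge c\,(\log|G|)^{3/2}/(\log\log|G|)^{1/2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\mu\ge\log|G|/\log E$. In (1), $d=O(\mu)$, so Theorem~\ref{thm-off} applies for large $G$ and gives $\ln(M+1)=\Omega(\mu)$. Only $3(d+1)$ elements of $\Hilb(K)$ are lifted vertices. In (2), either $26E(d+1)>\mu^2$, or Theorem~\ref{thm-off} applies with $M\le3(d+1)$ and gives $d^2\log d=\Omega(\mu^3)$.
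\end{proof}

\end{document}
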